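# Axiomatizing the Weak Bisimilarity Distance of Probabilistic Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a sound and complete axiomatization of the undiscounted weak bisimilarity distance of Desharnais et al. for finite-state processes with nondeterminism, probabilistic choice, silent steps and unrestricted recursion.

The proof builds on a method that Bacci, Bacci, Larsen and Mardare developed for Markov chains: approach the distance from above, and take the limit with an Archimedean rule. We show that in the presence of nondeterminism this method alone stops short of the distance. One further principle closes the gap, namely that substitution into a recursive context is non-expansive. The same argument axiomatizes the undiscounted strong bisimilarity distance of probabilistic automata.

## 1. Introduction

Milner axiomatized finite-state behaviors first up to strong bisimilarity [Mil84] and then up to observational congruence [Mil89]. The second result abstracts from silent steps, as one must when comparing an implementation with its specification. Probabilistic versions were obtained by Stark and Smolka [SS00] for Markov chains, and by Bandini and Segala [BS01] and Deng and Palamidessi [DP07] for probabilistic automata. Fischer and van Glabbeek [FG19] axiomatized weak probabilistic congruence with unguarded recursion.

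An arbitrarily small change of a probability can destroy an equivalence. For this reason Desharnais, Jagadeesan, Gupta and Panangaden [DJGP02] introduced the *weak bisimilarity distance*, an undiscounted pseudometric that abstracts from silent steps. To our knowledge, no complete axiomatization of this distance is known, with or without recursion.

The existing axiomatizations concern strong distances. D'Argenio, Gebler and Lee [DGL14] treat probabilistic processes without recursion. In the quantitative equational logic of Mardare, Panangaden and Plotkin [MPP16], Mio and Vignudelli [MV20] axiomatize the one-step Hausdorff–Kantorovich lifting. Recursion has been handled when a discount provides a contraction [MPP21, Roz24, RPSZ26].

The closest work is that of Bacci, Bacci, Larsen and Mardare [BBLM18], who handle recursion without discount for Markov chains. Their idea is that derivable upper bounds can be improved by the operator that defines the distance, and that an Archimedean rule derives their limit. To identify this limit with the distance, they look at the pairs of states where the two differ most, and show that these pairs would form a bisimulation.

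In this paper we use that idea to axiomatize the weak bisimilarity distance of probabilistic automata (Theorems 5.2 and 5.8). There are two obstacles.

The first is that a visible action may be matched by a silent computation that offers it only with high probability. Such an answer is not an ordinary weak transition, so the usual saturation by $\tau$-laws does not capture it. We record the missing probability with a constant $\bot$. Silent loops that are left almost surely then need no axiom, because the Archimedean rule takes care of them.

The second obstacle is nondeterminism. The pairs with the largest gap need not be bisimilar, and the analogue of the system of [BBLM18] is incomplete even if all valid exact equations are added (Theorem 7.1). These pairs do, however, contain a *self-closed set*, a notion used for algorithms in [Fu12, BBL+21]. We show that such a set can be read as a recursive context shared by the two processes. Non-expansivity of substitution then improves the bound, which rules out a gap.

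Our $\tau$-laws adapt those of [Mil89, BS01, FG19]. The use of iteration identities and of common refinements of distributions follows Aceto, Ésik and Ingólfsdóttir [AEI02]. The description of the distance by real-valued observations follows [DJGP02].

**Synopsis.** Section 2 fixes notation. Section 3 defines the distance, and Section 4 the process algebra. Section 5 presents the deduction system and proves it sound and complete. Section 6 treats the strong distance. Section 7 shows that the substitution rule is needed, and Section 8 concludes.

## 2. Preliminaries and Notation

We write $\mathcal D(S)$ for the finitely supported sub-probability distributions on $S$. For $\mu\in\mathcal D(S)$, $|\mu|$ is its mass and $\mu(f)=\sum_s\mu(s)f(s)$. The point mass at $s$ is $\delta_s$. The symbol $\vee$ denotes pointwise maximum, and $\max\emptyset=0$.

All pseudometrics are $1$-bounded. For a pseudometric $d$ on $S$, let $\mathrm{Lip}(d)$ be the set of $f:S\to[0,1]$ with $|f(s)-f(t)|\le d(s,t)$ for all $s,t$. A function with this property on a subset of $S$ extends to a member of $\mathrm{Lip}(d)$.

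Let $\mu^*$ be $\mu$ with its missing mass placed on a new point $\bot$, at distance $1$ from all of $S$. The *Kantorovich distance* $\mathcal K(d)(\mu,\nu)$ is the least expected distance under a coupling of $\mu^*$ and $\nu^*$. We write $\mathcal H(d)$ for the Hausdorff distance induced by $\mathcal K(d)$ on sets of sub-distributions.

For finite $A\subseteq\mathcal D(S)$, let ${\downarrow}A$ be the set of sub-distributions that lie below a convex combination of elements of $A\cup\{0\}$. We call such sets *lower polytopes*. The support function of a lower polytope $A$ is $h_A(f)=\max_{\mu\in A}\mu(f)$.

**Lemma 2.1.** *For lower polytopes $A$ and $B$,*
$$\mathcal H(d)(A,B)=\max_{f\in\mathrm{Lip}(d)}|h_A(f)-h_B(f)|.$$

*Proof.* We may assume that $S$ is finite. A coupling of $\mu^*$ and $\nu^*$ restricts to some $\omega\in\mathcal D(S\times S)$ with marginals $\omega_1\le\mu$ and $\omega_2\le\nu$, and it costs at least $\omega(d)+|\mu|-|\omega|$. Conversely, such an $\omega$ extends to a coupling of $\mu^*$ and $\omega_2^*$ with exactly this cost. As $B$ is downward closed,
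$$\min_{\nu\in B}\mathcal K(d)(\mu,\nu)=\min_{\nu\in B}\ \min_{\omega_1\le\mu,\ \omega_2\le\nu}\big(\omega(d)+|\mu|-|\omega|\big).$$

By linear programming duality, the inner minimum is the maximum of $\mu(u)-\nu(w)$ over all $u\le1$ and $w\ge0$ with $u(s)-w(t)\le d(s,t)$. The function $f=\min\{1,\min_t(w(t)+d(\cdot,t))\}$ lies in $\mathrm{Lip}(d)$ and satisfies $u\le f\le w$. So the inner minimum equals $\max_{f\in\mathrm{Lip}(d)}(\mu(f)-\nu(f))$.

By the minimax theorem, the whole expression equals $\max_f(\mu(f)-h_B(f))$. Now maximize over $\mu\in A$ and use symmetry. ∎

## 3. Probabilistic Automata and the Weak Bisimilarity Distance

### 3.1. Open Probabilistic Automata

Fix a countably infinite set of names $X,Y,Z,\dots$ and a set of actions that contains the silent action $\tau$. We let $\alpha$ range over all actions and $a,b$ over the visible ones.

**Definition 3.1.** An *open probabilistic automaton* is a set $S$ of states, each of which has finitely many transitions $s\xrightarrow{\alpha}\mu$ with $\mu\in\mathcal D(S)$ and *exposes* finitely many names. Only finitely many states may be reachable from any one state.

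In a *silent phase*, a scheduler repeatedly chooses to stop, to abort, or to take a $\tau$-transition. It may use randomness and memory. Let $W_\circ(s)$ be the set of sub-distributions of the stopping state that can be obtained from $s$. Define $W_\alpha(s)$ in the same way for runs that consist of a silent phase, one $\alpha$-transition and another silent phase. Aborted and infinite runs contribute no mass.

For $f:S\to[0,1]$ we put
$$\Diamond_\alpha f(s)=\max\{\mu(f)\mid s\xrightarrow{\alpha}\mu\},\qquad Tf=\text{the least }g\text{ with }g\ge f\vee\Diamond_\tau g,$$
$$M_\alpha f=T\Diamond_\alpha Tf,\qquad \chi_X=T\mathbf 1_X,$$
where $\mathbf 1_X$ is the indicator of the states that expose $X$.

The function $Tf$ is the supremum of the iterates $f_0=f$, $f_{n+1}=f\vee\Diamond_\tau f_n$. Hence all these operators are monotone, commute with scalars in $[0,1]$, and are non-expansive for the supremum norm. Moreover,
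$$TTf=Tf,\qquad M_\tau f=\Diamond_\tau Tf,\qquad Tf=f\vee M_\tau f.$$

A *stopping rule* $\theta$ assigns to each state either "stop" or one of its $\tau$-transitions. Its outcomes $\nu^\theta_s$ form the least solution of the following equations: $\nu_s=\delta_s$ if $\theta$ stops at $s$, and $\nu_s=\sum_u\mu(u)\nu_u$ if $\theta$ chooses $\mu$ at $s$.

We use a standard fact about finite Markov decision processes with nonnegative rewards [Put94, Chapter 7]. The supremum of $\nu(f)$ over $\nu\in W_\circ(s)$ is $Tf(s)$, and a single stopping rule attains this value at all states of a finite automaton.

The sets $W_\circ(s)$ and $W_\alpha(s)$ are convex and downward closed. By the fact above and linear separation, they are therefore lower polytopes, with support functions $f\mapsto Tf(s)$ and $f\mapsto M_\alpha f(s)$. The polytope $W_\alpha(s)$ is generated by the finitely many sub-distributions
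$$\sum_u\nu_s^{\theta}(u)\sum_w\mu_u(w)\,\nu_w^{\theta'},\tag{1}$$
where $\theta,\theta'$ are stopping rules and each $\mu_u$ is either $0$ or an $\alpha$-transition of $u$.

### 3.2. The Distance

The following definition carries the distance of [DJGP02] from labelled concurrent Markov chains to open probabilistic automata.

**Definition 3.2 (Weak bisimilarity distance).** The pseudometric $\mathbf d$ is the least fixed point of the monotone operator
$$\Psi(d)(s,t)=\sup_{m}\ \mathcal H(d)\big(W_m(s),W_m(t)\big)\ \vee\ \sup_X|\chi_X(s)-\chi_X(t)|,$$
where $m$ ranges over $\circ$ and the visible actions. The *rooted* distance is
$$\mathbf r(s,t)=\mathbf d(s,t)\vee\mathcal H(\mathbf d)\big(W_\tau(s),W_\tau(t)\big).$$

As in Milner's theory, the root condition is needed for compatibility with nondeterministic choice. Our system will characterize both distances.

By Lemma 2.1, $\Psi(d)\le d$ holds exactly when $\mathrm{Lip}(d)$ contains every $\chi_X$ and is closed under $T$ and every $M_a$. In particular, this is true of
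$$L=\mathrm{Lip}(\mathbf d).$$

**Lemma 3.3.** *Let $R$ be a set of triples $(s,t,\varepsilon)$, and let $L_R$ consist of the $f\in L$ with $|f(s)-f(t)|\le\varepsilon$ for every triple in $R$. If $L_R$ contains every $\chi_X$ and is closed under $T$ and every $M_a$, then $L_R=L$. Consequently $\mathbf d(s,t)\le\varepsilon$ for every triple in $R$.*

*Proof.* Put $d'(s,t)=\sup_{f\in L_R}|f(s)-f(t)|$. Then $d'\le\mathbf d$ and $d'$ obeys the bounds in $R$, so $\mathrm{Lip}(d')=L_R$. The hypothesis gives $\Psi(d')\le d'$, and hence $d'=\mathbf d$. ∎

An *observation* is a function of the form $\chi_X$, or $M_\alpha f$ with $f\in L$.

**Lemma 3.4.** *$\mathbf r(s,t)$ is the supremum of $|\varphi(s)-\varphi(t)|$ over all observations $\varphi$.*

*Proof.* Call this supremum $\varepsilon$. By Lemma 2.1, the only point to check is $\mathbf d(s,t)\le\varepsilon$. Apply Lemma 3.3 to $R=\{(s,t,\varepsilon)\}$. Closure under $T$ follows from $Tf=f\vee M_\tau f$, and the other conditions hold by the choice of $\varepsilon$. ∎

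## 4. The Algebra of Probabilistic Automata

There are two sorts of terms, *processes* and *distributions*:
$$E::=0\mid X\mid\alpha.P\mid E+E\mid\mathsf{rec}\,X.E,\qquad\qquad P::=\bot\mid\langle E\rangle\mid P\oplus_eP\quad(e\in[0,1]).$$
Recursion is unrestricted. Terms are taken up to renaming of bound names, and substitution avoids capture. The terms without $\bot$ form the usual calculus for Segala's automata. For weights with $\sum_ie_i\le1$, we write $\sum_ie_iP_i$ for an iterated choice that gives weight $e_i$ to $P_i$ and the remaining weight to $\bot$.

Every process unfolds to a *regular tree*, that is, a possibly infinite syntax tree without $\mathsf{rec}$ that has finitely many distinct subtrees. Formally, recursion is interpreted by least fixed points in the order on trees whose least element is $0$. Thus $\mathsf{rec}\,X.X$ unfolds to $0$. Unfolding commutes with substitution.

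A *summand* of a tree is a prefix or a name that is reached from the root through $+$-nodes only. A distribution term denotes a sub-distribution on trees:
$$[\bot]=0,\qquad[\langle t\rangle]=\delta_t,\qquad[P\oplus_eQ]=e[P]+(1-e)[Q].$$

**Definition 4.1 (Universal automaton).** The states of $\mathbb U$ are the regular process trees. A tree has the transition $\xrightarrow{\alpha}[P]$ for each of its summands $\alpha.P$, and it exposes the names among its summands.

We identify a term with its tree when it is used as a state. Validity is defined by
$$\models E\equiv_\varepsilon F\iff\mathbf r(E,F)\le\varepsilon,\qquad\qquad\models P\equiv_\varepsilon Q\iff\mathcal K(\mathbf d)([P],[Q])\le\varepsilon.$$
In particular, $\langle E\rangle\equiv_\varepsilon\langle F\rangle$ is valid exactly when $\mathbf d(E,F)\le\varepsilon$.

## 5. Axiomatization of the Weak Bisimilarity Distance

### 5.1. A Quantitative Deduction System

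Indices are nonnegative rationals. We abbreviate $\equiv_0$ to $\equiv$, and $E+F\equiv F$ to $E\preceq F$. The derivable equations, marked by $\vdash$, form the least set closed under the rules below.

The logical rules of [MPP16] apply to both sorts.

- **(Refl)** $t\equiv t$.
- **(Symm)** From $t\equiv_\varepsilon s$ infer $s\equiv_\varepsilon t$.
- **(Triang)** From $t\equiv_\varepsilon u$ and $u\equiv_{\varepsilon'}s$ infer $t\equiv_{\varepsilon+\varepsilon'}s$.
- **(Max)** From $t\equiv_\varepsilon s$ infer $t\equiv_{\varepsilon'}s$ for $\varepsilon'>\varepsilon$.
- **(Arch)** From $t\equiv_{\varepsilon'}s$ for all $\varepsilon'>\varepsilon$ infer $t\equiv_\varepsilon s$.

The next axioms govern choice and silent steps.

- **(SL)** $+$ is associative, commutative and idempotent, with unit $0$.
- **(Bar)** $P\oplus_1Q\equiv P$; $\ P\oplus_eP\equiv P$; $\ P\oplus_eQ\equiv Q\oplus_{1-e}P$; and $(P\oplus_eQ)\oplus_{e'}Q'\equiv P\oplus_{ee'}(Q\oplus_{(e'-ee')/(1-ee')}Q')$ if $ee'<1$.
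- **(Bot)** $\alpha.\bot\equiv0$.
- **(Conv)** $\alpha.(P\oplus_eQ)\preceq\alpha.P+\alpha.Q$.
- **(Pre)** $\alpha.\sum_ie_iP_i\preceq\tau.\sum_ie_i\langle E_i+\alpha.P_i\rangle$.
- **(Post)** $\alpha.(Q\oplus_eP)\preceq\alpha.(\langle E+\tau.Q\rangle\oplus_eP)$.

Recursion is governed by the following.

- **(Iter)** $E\equiv F$ whenever $E$ and $F$ unfold to the same tree.
- **(Unguard)** $\mathsf{rec}\,X.(X+E)\equiv E$, for $X$ not free in $E$.
- **(Fair)** $\langle\mathsf{rec}\,X.(\tau.\langle X\rangle+E)\rangle\equiv\langle E\rangle$, for $X$ not free in $E$.
- **(Cong)** From $E\equiv F$ infer $\mathsf{rec}\,X.E\equiv\mathsf{rec}\,X.F$.

The last group introduces and propagates errors.

- **(Top)** $t\equiv_1s$, in both sorts.
- **(Unit)** From $E\equiv_\varepsilon F$ infer $\langle E\rangle\equiv_\varepsilon\langle F\rangle$.
- **(Pref)** From $P\equiv_\varepsilon Q$ infer $\alpha.P\equiv_\varepsilon\alpha.Q$.
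- **(IB)** From $P\equiv_\varepsilon Q$ and $P'\equiv_{\varepsilon'}Q'$ infer $P\oplus_eP'\equiv_{\varepsilon''}Q\oplus_eQ'$, for $\varepsilon''\ge e\varepsilon+(1-e)\varepsilon'$.
- **(Ctx)** From $A_i\equiv_\varepsilon B_i$ for $i=1,\dots,n$ infer $C[\bar A/\bar Z]\equiv_\varepsilon C[\bar B/\bar Z]$, for any process $C$.

The schema (Iter) is purely syntactic. Its instances are the identities of iteration theories [BE93].

The rule (Ctx) is the principle announced in the introduction. For $C=Z_1+Z_2$ it says that $+$ is non-expansive. In general $C$ may contain recursion, but it cannot bind names of the $A_i$ or $B_i$. So (Ctx) does not say that $\mathsf{rec}$ is non-expansive, which fails already for Markov chains [BBLM18].

Derivable equality $\equiv$ is a congruence. An induction on derivations shows that derivability is preserved by substitution for names.

### 5.2. Soundness

We first compute the effect of substitution on observations. For $\sigma=[\bar A/\bar Z]$ and a function $g$ on $\mathbb U$, put $g^\sigma(t)=g(t\sigma)$.

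**Lemma 5.1.** *For every $f:\mathbb U\to[0,1]$,*
$$\begin{aligned}
(Tf)^\sigma&=T\Big(f^\sigma\vee\bigvee_iM_\tau f(A_i)\,\mathbf 1_{Z_i}\Big),\\
(M_\alpha f)^\sigma&=T\Big(\Diamond_\alpha\big((Tf)^\sigma\big)\vee\bigvee_iM_\alpha f(A_i)\,\mathbf 1_{Z_i}\Big),\\
\chi_X^\sigma&=T\Big(\mathbf 1_X\vee\bigvee_i\chi_X(A_i)\,\mathbf 1_{Z_i}\Big),
\end{aligned}\tag{2}$$
*where the term $\mathbf 1_X$ is omitted if $X$ is one of the $Z_i$. If $\sigma=[\mathsf{rec}\,Z.E/Z]$, then $(Tf)^\sigma$ is also the least $u$ with*
$$u\ \ge\ f^\sigma\vee\Diamond_\tau u\vee\Diamond_\tau u(E)\,\mathbf 1_Z.\tag{3}$$

*Proof.* The transitions of $t\sigma$ are the instances of those of $t$, together with those of each $A_i$ for which $t$ exposes $Z_i$. Thus
$$(\Diamond_\alpha g)^\sigma=\Diamond_\alpha(g^\sigma)\vee\bigvee_i\Diamond_\alpha g(A_i)\,\mathbf 1_{Z_i}.\tag{4}$$
Let $u$ be the right-hand side of the first identity in (2). By (4), $(Tf)^\sigma$ satisfies the inequality that defines $u$, so $u\le(Tf)^\sigma$. Conversely, (4) gives $f_n^\sigma\le u$ for all iterates $f_n$, by induction on $n$.

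The other two identities follow by applying the first to $\Diamond_\alpha Tf$ and to $\mathbf 1_X$, and using $g\vee M_\tau g=Tg$ at the states $A_i$.

If $A=\mathsf{rec}\,Z.E$, the transitions of $A$ are exactly the $\sigma$-instances of those of $E$. Hence $\Diamond_\alpha g(A)=\Diamond_\alpha(g^\sigma)(E)$. Inserting this in (4), the same two arguments prove the last claim. ∎

**Theorem 5.2 (Soundness).** *Every derivable equation is valid.*

*Proof.* The logical rules and (Top) hold for all $1$-bounded pseudometrics. (Iter) and (Bar) hold by definition, (Unit) follows from $\mathbf d\le\mathbf r$, and (IB) follows by mixing couplings.

*Choice, prefix and silent steps.* We use Lemma 3.4. We have $M_\alpha f=\Diamond_\alpha Tf\vee\Diamond_\tau M_\alpha f$ and $\chi_X=\mathbf 1_X\vee\Diamond_\tau\chi_X$. So the value of an observation $\varphi$ at a tree is the maximum of its values at the summands. This proves (SL) and (Unguard).

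The same identities give
$$\varphi(\alpha.P)=[P](\varphi_\alpha).$$
Here $\varphi_\alpha=Tf$ if $\varphi=M_\alpha f$; $\varphi_\tau=\varphi$ if $\varphi$ is $M_af$ or $\chi_X$; and $\varphi_\alpha=0$ otherwise. In every case,
$$\varphi_\alpha\in L,\qquad\Diamond_\tau\varphi_\alpha\le\varphi_\alpha,\qquad\varphi\le\varphi_\tau.$$
Linearity in $[P]$ gives (Bot) and (Conv). The first of the three properties gives (Pref), and the second gives (Post). The third gives (Pre), because
$$\varphi\Big(\tau.\sum_ie_i\langle E_i+\alpha.P_i\rangle\Big)\ge\sum_ie_i\,\varphi(\alpha.P_i)=\varphi\Big(\alpha.\sum_ie_iP_i\Big).$$

*(Fair).* The tree $U=\tau.\langle U\rangle+E$ has the names and transitions of $E$, plus a silent self-loop. Suppose $g(U)=g(E)$. Then $Tg(U)\ge Tg(E)$. If we lower the value of $Tg$ at $U$ to $Tg(E)$, the defining inequality of $Tg$ still holds. Hence $Tg(U)=Tg(E)$. So Lemma 3.3 applies to $\{(U,E,0)\}$ and gives $\mathbf d(U,E)=0$.

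*(Ctx).* Let $\sigma=[\bar A/\bar Z]$ and $\sigma'=[\bar B/\bar Z]$, with $\mathbf r(A_i,B_i)\le\varepsilon$ for all $i$. Take $R=\{(t\sigma,t\sigma',\varepsilon)\mid t\in\mathbb U\}$.

For $f\in L$, the coefficients of $\mathbf 1_{Z_i}$ in (2) are values of observations. They therefore change by at most $\varepsilon$ when $\sigma$ is replaced by $\sigma'$. Since $T$ and $\Diamond_\alpha$ are non-expansive, for $f\in L_R$ the functions $Tf$, $M_\alpha f$ and $\chi_X$ all obey the bounds in $R$. By Lemma 3.3, $L_R=L$. Hence all observations obey these bounds, and $\mathbf r(C\sigma,C\sigma')\le\varepsilon$.

*(Cong).* Let $\mathbf r(E,F)=0$. Put $A=\mathsf{rec}\,Z.E$, $B=\mathsf{rec}\,Z.F$, $\sigma=[A/Z]$ and $\sigma'=[B/Z]$. As trees, $A=E\sigma$ and $B=F\sigma'$. Let $R$ consist of all triples $(t\sigma,t'\sigma',\mathbf d(t,t'))$. Then $L_R$ is the set of $f\in L$ with $f^\sigma=f^{\sigma'}\in L$.

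Let $f\in L_R$ and $h=(Tf)^\sigma$. By (2), for some constant $c$,
$$h=T(f^\sigma\vee c\mathbf 1_Z)=T(f^\sigma\vee c\chi_Z)\in L.$$
So $\Diamond_\tau h=M_\tau h$ is an observation, and it has the same value at $E$ and $F$. Thus $h$ also satisfies (3) for $\sigma'$, and $(Tf)^{\sigma'}\le h$. By symmetry the two functions are equal, so $Tf\in L_R$.

Next let $\varphi=Tg$, where $g=\Diamond_aTf$ or $g=\mathbf 1_X$ with $X\ne Z$. Put $k=\Diamond_ah$ in the first case and $k=\mathbf 1_X$ in the second. Then $Tk\in L$ and $g^{\sigma'}=k\vee k(F)\mathbf 1_Z$. By (2),
$$u:=\varphi^\sigma=T\big(k\vee\varphi(A)\mathbf 1_Z\big)=T\big(Tk\vee\varphi(A)\chi_Z\big)\in L.$$
Therefore $k(F)\vee\Diamond_\tau u(F)\le u(F)=u(E)=\varphi(A)$. So $u$ satisfies (3) for $g$ and $\sigma'$, and $\varphi^{\sigma'}\le u$. By symmetry, $\varphi\in L_R$. Also $\chi_Z\in L_R$, because $\chi_Z^\sigma=\chi_Z^{\sigma'}=0$.

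Lemma 3.3 now gives $L_R=L$ and $\mathbf d(A,B)=0$. Finally, for $f\in L$ and $h$ as above,
$$M_\tau f(A)=\Diamond_\tau h(E)=\Diamond_\tau h(F)=M_\tau f(B).$$
Hence $\mathbf r(A,B)=0$. ∎

### 5.3. Completeness

We first bring terms into a form in which all weak transitions are explicit. We then compare the derivable distance with the true one.

The axioms (Bar) equate any two distribution terms that give the same weight to each process term. This is the standard description of free barycentric algebras [Sto49, Neu70]. So we may write $\alpha.\mu$ for a sub-distribution $\mu$ on terms.

**Lemma 5.3.** *If $\nu\in{\downarrow}\{\mu_1,\dots,\mu_n\}$, then $\vdash\alpha.\nu\preceq\sum_i\alpha.\mu_i$.*

*Proof.* (Conv) and (Bot) give the convex combinations. Since $E\equiv E+\tau.\bot$, the axiom (Post) with $Q=\bot$ removes any part of the weight of any term. ∎

The next lemma is a first use of approximation from above.

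**Lemma 5.4 (Silent loops).** *If $e<1$ and $X$ is not free in $P$ or $E$, then*
$$\vdash\ \mathsf{rec}\,X.\big(\tau.(\langle X\rangle\oplus_eP)+E\big)\ \equiv\ \mathsf{rec}\,X.\big(\tau.(\langle X\rangle\oplus_eP)+\tau.P+E\big).$$

*Proof.* Call the two sides $U$ and $V$, and fix a rational $q\in[e,1)$.

By (Iter), (Post) and induction, $\tau.(\langle U\rangle\oplus_{e^n}P)\preceq U$ for all $n\ge1$. By (Top) and (IB), $\langle U\rangle\oplus_{e^n}P\equiv_{q^n}P$. Hence $U\equiv_{q^n}U+\tau.P$ for all $n$, and (Arch) gives
$$U\equiv U+\tau.P\equiv\tau.(\langle U\rangle\oplus_eP)+\tau.P+E.$$

The term $V$ satisfies the same equation. So from $U\equiv_\varepsilon V$ we derive $U\equiv_{q\varepsilon}V$, by (Unit), (IB), (Pref) and (Ctx). Start from (Top), repeat this step, and apply (Arch). ∎

A *system* is a finite family of equations $(X_i=E_i)_{i\in I}$. The standard Bekić construction [BE93] uses recursion and substitution to build terms $S_i$, the *solutions*, whose trees form the least solution of the system in trees. If no body $E_i$ unfolds to a bare name, the solution in trees is unique.

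The following changes, and their inverses, preserve the solutions up to $\equiv$.

- **(R1)** Replace a body by a provably equal term.
- **(R2)** Replace an occurrence of $X_j$ in $E_i$ by $E_j$, where $j\ne i$.
- **(R3)** Replace a body $E_i=G[X_i/Y]$ by $\mathsf{rec}\,Y.G$.

For (R1) this follows from congruence and closure under substitution. The changes (R2) and (R3) preserve the least solution in trees, so (Iter) applies.

A system is *flat* if every body is a finite sum of terms $\alpha.\mu$, with $\mu$ a sub-distribution on the names $X_i$. We regard a flat system as an automaton on $I$, and put
$$\Gamma_\alpha(i)={\downarrow}\{\mu\mid i\xrightarrow{\alpha}\mu\}.$$
The transitions of $S_i$ in $\mathbb U$ are exactly the images of those of $i$ under $j\mapsto S_j$. Hence $\Diamond_\alpha$, $T$ and $M_\alpha$ commute with this map.

**Lemma 5.5 (Quotients).** *Consider flat systems $(Y_j=F_j)_{j\in J}$ and $(X_i=E_i)_{i\in I}$, with solutions $S'_j$ and $S_i$. Let $\pi:J\to I$ be a surjection such that $\pi(\Gamma_\alpha(j))=\Gamma_\alpha(\pi(j))$ for all $j$ and $\alpha$. Then $\vdash S'_j\equiv S_{\pi(j)}$ for all $j$.*

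*Proof.* Fix $i$, and list as $(\alpha_n,\mu_n)$ all transitions of all states in $\pi^{-1}(i)$. For each $j\in\pi^{-1}(i)$ choose $\mu_{j,n}\in\Gamma_{\alpha_n}(j)$ with the same image $\eta_n$ under $\pi$ as $\mu_n$. Take $\mu_{j,n}=\mu_n$ when that transition belongs to $j$. By Lemma 5.3, $F_j\equiv\sum_n\alpha_n.\mu_{j,n}$.

Consider tuples $y=(y_j)_{j\in\pi^{-1}(i)}$ whose entries all lie in one fibre $\pi^{-1}(k)$ with $\eta_n(k)>0$. Give such a tuple the weight
$$w_n(y)=\eta_n(k)\prod_{j\in\pi^{-1}(i)}\frac{\mu_{j,n}(y_j)}{\eta_n(k)}.$$
The $j$th marginal of $w_n$ is $\mu_{j,n}$. Therefore
$$F_j\equiv F'_j:=\sum_n\alpha_n.\sum_yw_n(y)\langle Y_{y_j}\rangle,$$
where the sums are arranged in the same way for all $j\in\pi^{-1}(i)$.

Renaming each $Y_l$ to $X_{\pi(l)}$ turns all these $F'_j$ into one and the same term $E'_i$. By Lemma 5.3, $E'_i\equiv E_i$. If $(t_i)$ is the solution in trees of $(X_i=E'_i)$, then $(t_{\pi(j)})$ is the unique solution in trees of $(Y_j=F'_j)$. We conclude by (Iter) and (R1). ∎

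Call a state of a flat system *inner* if it lies in the support of some transition.

**Lemma 5.6 (Equational characterization).** *Any two closed processes are provably equal to solutions of one flat system. The system can be chosen so that every inner state $i$ has the transition $i\xrightarrow{\tau}\delta_i$.*

*Proof.* Introduce one name for each process subtree of the two unfoldings. By (Iter), both processes equal solutions of a system whose bodies have the form $0$, $X_j+X_k$ or $\alpha.\mu$.

Now treat the names $X_k$ one at a time. First remove $X_k$ from the summands of its own body, using (R3), (Unguard) and (R1). Then replace it by that body wherever else it is a summand, using (R2). In the end no name is a summand, and we have a flat system $(X_i=E_i)$.

For the second claim, use (Fair) and (R1) to replace each $\langle X_j\rangle$ in the bodies by $\langle\mathsf{rec}\,Y.(\tau.\langle Y\rangle+X_j)\rangle$. The $i$th solution of the resulting system has the same tree as $E_i[\bar S/\bar X]$, where $\bar S$ solves
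$$X_j=\tau.\langle X_j\rangle+E_j\qquad(j\in I).$$
Add to this last system two fresh names, whose bodies are the $E_i$ of the two given processes. The two new states are not inner. ∎

**Lemma 5.7 (Saturation).** *The system of Lemma 5.6 can also be chosen so that $\Gamma_\alpha(i)=W_\alpha(i)$ for all $i$ and $\alpha$.*

*Proof.* We claim that each of the following additions preserves the solutions up to $\equiv$.

1. If $\nu\in\Gamma_\alpha(i)$, add $i\xrightarrow{\alpha}\nu$.
2. If $i\xrightarrow{\tau}\mu$ and $\mu(i)<1$, add $i\xrightarrow{\tau}(\mu-\mu(i)\delta_i)/(1-\mu(i))$.
3. If $i\xrightarrow{\alpha}\mu$ and $j\xrightarrow{\tau}\nu$, add $i\xrightarrow{\alpha}\mu-\mu(j)\delta_j+\mu(j)\nu$.
4. If $i\xrightarrow{\tau}\mu$ and $j\xrightarrow{\alpha}\nu_j$ for all $j$ in the support of $\mu$, add $i\xrightarrow{\alpha}\sum_j\mu(j)\nu_j$.

Addition 1 is Lemma 5.3. Addition 2 is Lemma 5.4 combined with (R3) and (R1).

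For additions 3 and 4, first pass to a system with two copies of each name, in which the bodies of either copy mention only names of the other. In the body of one copy of $X_i$, unfold the relevant names by (R2), add the new summand by (Post) or (Pre), and undo the unfolding. Do the same for the other copy, and then identify the two copies. Lemma 5.5 justifies both the duplication and the identification. This proves the claim.

No addition creates an inner state. Moreover, every added transition $i\xrightarrow{\alpha}\nu'$ satisfies $\nu'(Tf)\le M_\alpha f(i)$ for all $f$. For additions 1, 3 and 4 this follows from $\Diamond_\tau Tg\le Tg$. For addition 2, put $e=\mu(i)$. From
$$Tf(i)\ge\mu(Tf)=e\,Tf(i)+(1-e)\,\nu'(Tf)$$
we get $\nu'(Tf)\le Tf(i)$, and hence $\nu'(Tf)\le\mu(Tf)\le M_\tau f(i)$. It follows that the additions change neither $T$ nor any $M_\alpha$, and so they change no $W_\alpha(i)$.

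It remains to obtain the finitely many generators (1). Fix a stopping rule $\theta$, and let $\mu_j$ be the transition it chooses at each non-stopping state $j$. Eliminate the non-stopping states $k$ one at a time:

- Remove $k$ from the support of $\mu_k$ by addition 2. If $\mu_k=\delta_k$, replace it by $0$ instead, using addition 1.
- Substitute the new $\mu_k$ for $k$ in all other $\mu_j$, by addition 3.

These steps preserve the least solution of the equations that define the outcomes. In the end each $\mu_j$ is supported on stopping states, so it equals $\nu_j^\theta$. We thus obtain $j\xrightarrow{\tau}\nu_j^\theta$ for every stopping rule $\theta$ of the original system and every non-stopping $j$.

Additions 1 and 3 now produce the inner sums in (1). If $\theta$ stops at $s$, nothing more is needed. Otherwise addition 4 produces the outer sum. ∎

We can now prove the main theorem. We take the infimum of all derivable bounds and look at the pairs where it exceeds the distance most. From these pairs we build a context that yields a strictly better bound.

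**Theorem 5.8 (Completeness).** *For closed processes $E$ and $F$, if $\models E\equiv_\varepsilon F$ then $\vdash E\equiv_\varepsilon F$.*

*Proof.* Take a system for $E$ and $F$ as in Lemma 5.7, with solutions $S_i$. For $p=(i,j)\in I\times I$ put
$$d(p)=\mathbf d(S_i,S_j),\qquad r(p)=\mathbf r(S_i,S_j),\qquad v(p)=\inf\{\varepsilon\mid\ \vdash S_i\equiv_\varepsilon S_j\}.$$
By (Top), $v\le1$. By (Max) and (Arch), it suffices to prove $v\le r$.

*Joint moves.* Every $g\in\mathrm{Lip}(d)$ has the form $i\mapsto f(S_i)$ with $f\in L$. By saturation and Lemmas 2.1 and 3.4,
$$\mathcal H(d)\big(\Gamma_\alpha(i),\Gamma_\alpha(j)\big)=\max_{g\in\mathrm{Lip}(d)}|M_\alpha g(i)-M_\alpha g(j)|\le r(i,j).$$
At a state with a silent self-loop we have $M_\tau f=Tf$. Hence $d=r$ on pairs of inner states.

For each transition of $i$, choose a closest answer in the corresponding $\Gamma_\alpha(j)$, together with an optimal coupling. Do the same for each transition of $j$. This gives a finite set of *moves* at $p=(i,j)$. A move $c$ has an action $\alpha_c$, sub-distributions $\mu_c\in\Gamma_{\alpha_c}(i)$ and $\nu_c\in\Gamma_{\alpha_c}(j)$, and a coupling of $\mu_c^*$ and $\nu_c^*$.

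Let $\omega_c$ be the restriction of this coupling to $I\times I$, and let $\ell_c$ be its mass on the pairs with exactly one entry $\bot$. Since $\omega_c$ is supported on pairs of inner states,
$$\omega_c(r)+\ell_c\le r(p).\tag{5}$$

Put $U_c=\alpha_c.\mu_c[\bar S/\bar X]$ and $V_c=\alpha_c.\nu_c[\bar S/\bar X]$. Write both distributions as sums indexed by the support of the coupling. Then (Unit), (Top), (Refl), repeated use of (IB), and (Pref) give
$$\vdash U_c\equiv_\varepsilon V_c\qquad\text{for every rational }\varepsilon>\omega_c(v)+\ell_c.\tag{6}$$

*The largest gap.* Suppose that $\Delta=\max_p(v(p)-r(p))$ is positive. Among the pairs with gap $\Delta$, let $m$ be the largest value of $v$, and let $R$ be the set of those that attain it. Then $m\ge\Delta>0$. For a move $c$ at $p\in R$, inequality (5) gives
$$\omega_c(v)+\ell_c\ \le\ \omega_c(r)+\ell_c+\Delta|\omega_c|\ \le\ r(p)+\Delta\ =\ m.$$

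Call $c$ *tight* if $\omega_c(v)+\ell_c=m$. In that case both inequalities are equalities. So $|\omega_c|=1$, $\ell_c=0$, and every pair in the support of $\omega_c$ has gap $\Delta$. On these pairs $v\le m$, while the average of $v$ is $m$. Hence, for a tight move, $\omega_c$ is supported on $R$ and has marginals $\mu_c$ and $\nu_c$.

For $p\in R$, let $A_p$ and $B_p$ be the sums of the $U_c$ and of the $V_c$ over the moves at $p$ that are not tight. There are finitely many moves. So by (6) and (Ctx) there is a rational $\varepsilon_0<m$ such that
$$\vdash A_p\equiv_{\varepsilon_0}B_p\qquad\text{for all }p\in R.$$

*The shared context.* Take fresh names $Y_p$ and $Z_p$ for $p\in R$, and let $C_p$ be the solutions of
$$Y_p=\sum_{c\text{ tight at }p}\alpha_c.\sum_{q\in R}\omega_c(q)\langle Y_q\rangle\ +\ Z_p\qquad(p\in R).$$
We claim that for $p=(i,j)\in R$,
$$\vdash C_p[\bar A/\bar Z]\equiv S_i\qquad\text{and}\qquad\vdash C_p[\bar B/\bar Z]\equiv S_j.\tag{7}$$

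To see this, form a flat system on $I\uplus R$. It consists of the original equations and the equations for the $Y_p$, with $Z_p$ replaced by the sum of $\alpha_c.\mu_c$ over the moves at $p$ that are not tight. Its solution at $p$ has the same tree as $C_p[\bar A/\bar Z]$.

Let $\pi:I\uplus R\to I$ be the identity on $I$ and the first projection on $R$. It maps the transitions of $p$ to the pairs $(\alpha_c,\mu_c)$, where $c$ ranges over all moves at $p$. These include every transition of $i$, and each $\mu_c$ lies in $\Gamma_{\alpha_c}(i)$. So $\pi(\Gamma_\alpha(p))=\Gamma_\alpha(i)$, and Lemma 5.5 gives the first half of (7). The second half is symmetric.

By (7) and (Ctx), $\vdash S_i\equiv_{\varepsilon_0}S_j$ for $(i,j)\in R$. This contradicts $v(i,j)=m>\varepsilon_0$. Hence $v\le r$. ∎

**Corollary 5.9.** *For closed $E$ and $F$, $\vdash\langle E\rangle\equiv_\varepsilon\langle F\rangle$ if and only if $\mathbf d(E,F)\le\varepsilon$.*

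*Proof.* One direction is soundness. For the other, use (Fair) to give both processes a silent self-loop. This preserves $\mathbf d$ and makes it equal to $\mathbf r$. Now apply Theorem 5.8 and (Unit). ∎

**Example 5.10.** The process $E=\tau.(\langle a.\langle0\rangle\rangle\oplus_{0.9}\langle0\rangle)$ offers $a$ after a silent step that fails with probability $0.1$. The process $F=E+a.\langle0\rangle$ can also offer $a$ reliably. We have
$$E\ \equiv\ E+a.(\langle0\rangle\oplus_{0.9}\bot)\ \equiv_{0.1}\ F.$$
The first step uses (Bot) and (Pre). The second uses (Top), (IB), (Pref) and (Ctx). Applying (Ctx) to $C=\mathsf{rec}\,X.(b.\langle X\rangle+Z)$ gives
$$\vdash\ \mathsf{rec}\,X.(b.\langle X\rangle+E)\ \equiv_{0.1}\ \mathsf{rec}\,X.(b.\langle X\rangle+F).$$
This bound is exact, since the observation $M_a1$ takes the values $0.9$ and $1$ on the two sides.

## 6. Axiomatization of the Strong Bisimilarity Distance

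The strong distance of Deng et al. [DCPP06] treats $\tau$ as an ordinary action and does not combine transitions. On $\mathbb U$ it is the least fixed point $\mathbf d^s$ of the following operator. If $s$ and $t$ expose different sets of names, then $\Psi^s(d)(s,t)=1$. Otherwise,
$$\Psi^s(d)(s,t)=\max_\alpha\ \mathcal H(d)\big(\{\mu\mid s\xrightarrow{\alpha}\mu\},\{\nu\mid t\xrightarrow{\alpha}\nu\}\big),$$
where the empty set is at distance $1$ from every nonempty set.

Let $\vdash_s$ be the system of Section 5.1 without (Bot), (Conv), (Pre), (Post) and (Fair).

**Theorem 6.1.** *For closed $E$ and $F$, $\vdash_sE\equiv_\varepsilon F$ if and only if $\mathbf d^s(E,F)\le\varepsilon$.*

*Proof.* For soundness, interpret the two sorts by $\mathbf d^s$ and $\mathcal K(\mathbf d^s)$. All rules except (Ctx) and (Cong) follow directly from the definitions.

Given a set $R$ of triples, let $d'$ be the greatest pseudometric below $\mathbf d^s$ that obeys their bounds. If $\Psi^s(d')$ obeys them too, then $\Psi^s(d')\le d'$, and so $d'=\mathbf d^s$. We apply this twice, with $\sigma$ and $\sigma'$ as in the proof of Theorem 5.2.

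- For (Ctx) we may assume $\varepsilon<1$, so that $A_i$ and $B_i$ expose the same names. Take the triples $(t\sigma,t\sigma',\varepsilon)$. The two instances of a transition of $t$ match each other at cost at most $\varepsilon$, and so do the transitions of $A_i$ and $B_i$.
- For (Cong), take the triples $(t\sigma,t'\sigma',0)$ with $\mathbf d^s(t,t')=0$. The transitions and names of $t\sigma$ come from $t$ and, if $t$ exposes $Z$, from $E$. They are matched at no cost by those that come from $t'$ and $F$.

For completeness, use the flat system from the first part of Lemma 5.6, without self-loops or saturation. Let $\Gamma_\alpha(i)$ now be the plain set of $\alpha$-transitions of $i$. Lemma 5.5 remains true, with (SL) in place of Lemma 5.3.

In the proof of Theorem 5.8, put $d(p)=r(p)=\mathbf d^s(S_i,S_j)$. Whenever $r(p)<1$, the fixed point equation supplies moves that satisfy (5). Moves are needed only at pairs with a positive gap, and these have $r(p)<v(p)\le1$. The rest of the proof is unchanged. ∎

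## 7. Necessity of the Substitution Rule

For Markov chains, non-expansivity of the non-recursive operators suffices [BBLM18]. We show that it does not suffice here, even for terms without $\tau$ or $\bot$. Consider
$$G_e=\mathsf{rec}\,X.\Big(a.\langle X\rangle+b.\big(\langle b.\langle0\rangle\rangle\oplus_e\langle0\rangle\big)\Big).$$
Then $\mathbf d(G_1,G_e)=\mathbf r(G_1,G_e)=1-e$. The upper bound follows from (Ctx), and the lower bound from $M_bM_b1(G_e)=e$.

**Theorem 7.1.** *Restrict (Ctx) to the context $Z_1+Z_2$, and add all valid equations of index $0$ as axioms. If $e<1$, then $G_1\equiv_\varepsilon G_e$ is derivable in the resulting system only for $\varepsilon\ge1$.*

*Proof.* We construct a second model of the restricted system.

Call a function $\mathbb U\to[0,1]$ *invariant* if it agrees on states at $\mathbf d$-distance $0$. On the finitely many states reachable from two given states, a small positive multiple of an invariant function agrees with a member of $L$. Hence $T$ and $M_a$ preserve invariance. For the same reason, if $g$ is invariant and $\mathbf r(s,t)=0$, then $M_\tau g(s)=M_\tau g(t)$.

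Let $\iota$ be the indicator of the states at $\mathbf d$-distance $0$ from $G_1$. Let $\psi_0$ be the least solution of $g=\iota\vee M_ag$, and put
$$\psi=\inf_nM_a^n\psi_0.$$
The sequence is decreasing, and each value of $M_ag$ depends continuously on finitely many values of $g$. So $\psi=M_a\psi$. As a limit of invariant iterates, $\psi_0$ is invariant, and hence so is $\psi$. Since $M_ag(G_e)=g(G_e)$ for all $g$ and $e$, we have
$$\psi(G_1)=1,\qquad\psi(G_e)=0\quad\text{for }e<1.$$

Let $\mathbf d^\sharp$ be the least pseudometric $d$ with $\Psi(d)\le d$ and $\psi\in\mathrm{Lip}(d)$. Define $\mathbf r^\sharp$ from it as in Definition 3.2, and interpret the two sorts by $\mathbf r^\sharp$ and $\mathcal K(\mathbf d^\sharp)$.

The $\{0,1\}$-valued pseudometric with the same kernel as $\mathbf d$ satisfies both conditions. So $\mathbf d^\sharp$ has the same kernel as $\mathbf d$, and the two interpretations validate the same equations of index $0$. In particular, (Cong) and all axioms of index $0$ remain sound.

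Lemma 3.3 holds for $\mathbf d^\sharp$ under the extra hypothesis $\psi\in L_R$. Since $\psi=M_a\psi$ is now an observation, this hypothesis is met in the proof of Lemma 3.4, which therefore holds for $\mathbf r^\sharp$. The arguments of Theorem 5.2 then show that the logical rules, (Top), (Unit), (Pref), (IB) and non-expansivity of $+$ are sound.

Finally, $\mathbf r^\sharp(G_1,G_e)\ge|\psi(G_1)-\psi(G_e)|=1$. ∎

## 8. Conclusions and Future Work

We have axiomatized the undiscounted weak bisimilarity distance, rooted and unrooted, and the undiscounted strong distance, for finite-state probabilistic automata with unrestricted recursion. Approximation from above, as in [BBLM18], accounts for errors that accumulate through probabilistic loops. The rule (Ctx) accounts for loops in which nondeterministic choice can postpone an error forever.

Completeness is proved for closed terms only. An extension to open terms would need a way to record that a name is exposed with a given probability. It also remains to determine whether the auxiliary constant $\bot$ can be eliminated from derivations, and whether the method extends to distances that are sensitive to divergence.
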